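\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Exact energy spectra of deformed and annihilating vortices\\ in two-dimensional quantum turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analytical theory of vortex energy spectra in a two-dimensional compressible superfluid treats vortices as identical, circular and well separated. We remove these assumptions. We express the incompressible spectrum of a smooth wavefunction $\psi$, at every wavenumber $k$, exactly in terms of point-vortex configurations. For any state with simple zeros we show that the incompressible, compressible and quantum pressure spectra approach $\zeta_ik^{-3}$, $\zeta_ck^{-3}$ and $\zeta_qk^{-3}$, and we find the three amplitudes in closed form. The first is proportional to the absolute Jacobian of $\psi$ summed over the cores, rather than to the vortex number. The second vanishes only if every core is circular, and the sum rule $\zeta_q=\zeta_i+3\zeta_c$ always holds. When a vortex dipole annihilates its exponents change to $-7/2$, $-5/2$ and $-5/2$, through universal cross-over functions that we calculate. For Gaussian random-phase states we obtain all three spectra at every $k$, with $\zeta_i:\zeta_c:\zeta_q=1:1:4$. Finally, we bound the amplitude of a $k^{-5/3}$ range in terms of the vortex separation. For well-separated vortices the bound excludes the amplitude obtained by joining a wide $k^{-5/3}$ range continuously to the ultraviolet law.
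\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about classical turbulence is expressed through the kinetic energy spectrum. An energy cascade produces the Kolmogorov $k^{-5/3}$ law~\cite{K41}, and in two dimensions (2D) an enstrophy cascade adds a $k^{-3}$ range~\cite{Kraichnan}. In a compressible quantum fluid the corresponding spectra are built from a density-weighted velocity, split into incompressible and compressible parts~\cite{Nore}. Here a $k^{-3}$ law appears without any cascade, because the weighted velocity is discontinuous at the center of a vortex~\cite{Nore,KB}.

Bradley and Anderson~\cite{BA} made this picture quantitative for 2D Bose-Einstein condensates. They attached the core of an isolated vortex to each point of Novikov's point-vortex model~\cite{Novikov}, so that the $N$-vortex spectrum factorizes into a core function and a configurational sum. They concluded that the ultraviolet spectrum is $N\zeta_1k^{-3}$ for every configuration, and named its amplitude the \emph{onstrophy}. By requiring a Kolmogorov range to join this law at the healing length $\xi$, they also proposed a value for the Kolmogorov amplitude.

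The factorized spectrum has since been used to study energy transport and clustering~\cite{Billam,Skaugen}, and the single-vortex spectrum remains the reference for ultraviolet behavior~\cite{Spectral,Review,Helbig}. The closest work to ours is that of Bradley and Krause~\cite{BK}, who obtained closed-form spectra and correlations for separated vortices and for fast rarefaction pulses. They point out that factorization cannot describe the distortion of cores in dense clusters or during annihilation. Incompressible spectra of disordered wave fields have been approached through weak turbulence theory~\cite{WT} and through a single-vortex model~\cite{Flux}. Meanwhile, density and flow can now be measured in single realizations of atomic and polariton condensates~\cite{Kath,Krasionov}. To our knowledge, the ultraviolet spectra of a general wavefunction have not been determined.

In this article we determine them, with no core ansatz and no restriction on vortex separations or on the accompanying sound field. Our main result is the ultraviolet law (\ref{main})--(\ref{sumrule}), which contains that of Ref.~\cite{BA} as a special case. We then find the spectra at an annihilation event, where this law breaks down, and solve a disordered ensemble at all wavenumbers. We close with a constraint on the Kolmogorov amplitude.

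Two ideas are borrowed from other fields. That a spectral tail is a sum over defect singularities is the basis of the generalized Porod law of phase ordering~\cite{BH}. The description of a generic zero by an ellipse and a Jacobian is standard in singular optics~\cite{BD}.

\section{Background}

\subsection{Kinetic energy decomposition}

We have in mind solutions of the Gross-Pitaevskii equation (GPE)
\begin{equation}
i\hbar\,\partial_t\psi=\left(-\frac{\hbar^2\nabla^2}{2m}+V+g|\psi|^2\right)\psi ,
\end{equation}
with background density $n_0$ and healing length $\xi=\hbar/\sqrt{mgn_0}$. Our derivations do not use the equation of motion, so they apply equally with damping or forcing.

Writing $\psi=|\psi|e^{i\Theta}$ and omitting a factor $\hbar/m$, the weighted velocity, the quantum pressure field and the weighted vorticity are
\begin{equation}\label{fields}
\bu=|\psi|\nabla\Theta=\frac{{\rm Im}(\psi^*\nabla\psi)}{|\psi|},\qquad
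\bu^q=\nabla|\psi|=\frac{{\rm Re}(\psi^*\nabla\psi)}{|\psi|},\qquad
\omega=\partial_xu_y-\partial_yu_x .
\end{equation}
We use $\tilde f(\bk)=(2\pi)^{-1}\int d^2\br\,e^{-i\bk\cdot\br}f(\br)$ and $\bk=k\be=k(\cos\phi,\sin\phi)$, and denote the average over $\phi$ by $\av{\cdot}_\phi$. With $\eta\equiv\pi\hbar^2/m$, the standard incompressible, compressible and quantum pressure spectra~\cite{Nore,BA} are
\begin{equation}\label{spectra}
E_i(k)=\frac{\eta}{k}\av{|\tilde\omega|^2}_\phi,\qquad
E_c(k)=\eta k\av{|\be\cdot\tilde\bu|^2}_\phi,\qquad
E_q(k)=\eta k\av{|\tilde\bu^q|^2}_\phi .
\end{equation}
These are the velocity power spectra of Ref.~\cite{Spectral}.

The Jacobian of $\psi$, regarded as a map of the plane, is
\begin{equation}
D={\rm Im}(\partial_x\psi^*\,\partial_y\psi).
\end{equation}
A zero of $\psi$ is \emph{simple} if $D\neq0$ there. This is the generic case, and it describes a vortex of charge $\kappa={\rm sgn}\,D$.

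Except in Sec.~\ref{sec:random}, we assume that $\psi$ is infinitely differentiable with finitely many zeros. We also assume that, outside some disk, $\omega$ and all derivatives of $\bu$ and $\bu^q$ of second or higher order are integrable. This allows the $1/r$ far field of a net circulation. If the zeros are cut out with smooth windows, integration by parts shows that the transforms of the remaining fields decay faster than any power of $k$. Power-law tails therefore come only from the zeros.

\subsection{Spectrum of well-separated vortices}

An isolated GPE vortex is $\sqrt{n_0}\,\chi(r/\xi)e^{\pm i\theta}$, where $\chi$ increases from $0$ to $1$ with initial slope $\Lambda=0.8249\ldots$. For charges $\kappa_p$ at separations $r_{pp'}\gtrsim2\pi\xi$, the approximation of Refs.~\cite{BA,BK} is
\begin{equation}\label{BA}
E_i(k)\approx\frac{\eta n_0}{k}\left[\int_0^\infty d\sigma\,\chi'(\sigma)J_0(k\xi\sigma)\right]^2\sum_{p,p'}\kappa_p\kappa_{p'}J_0(kr_{pp'}),
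\end{equation}
and $E_c$ is neglected. Its ultraviolet limit is
\begin{equation}\label{BAuv}
k^3E_i\to N\zeta_1,\qquad \zeta_1=\eta\Lambda^2n_0/\xi^2 .
\end{equation}
The prefactor printed in Ref.~\cite{BA} is twice as large. We follow Ref.~\cite{BK}, whose normalization agrees with (\ref{spectra}).

\subsection{Fourier transform of a point singularity}\label{sec:lemma}

All of our error estimates rest on one standard bound, which we derive in the form needed. For $s=1$ or $2$ let $R_s(\br)=(x^{2s}+y^2)^{1/2s}$. We say that a function $f$, smooth for $\br\neq0$, has \emph{$s$-order $\lambda$} if
\begin{equation}\label{order}
|\partial_x^j\partial_y^lf|\leq C_{jl}\,R_s^{\lambda-j-sl}\qquad\text{for all }j,l\geq0\text{ and }\br\neq0 .
\end{equation}
Suppose $\lambda+1+s>0$. Use a smooth dyadic partition of unity to write $f=\sum_{n\in\mathbb Z}f_n$, with $f_n$ supported where $2^{n-1}\leq R_s\leq2^{n+1}$. By (\ref{order}), the functions $2^{-n\lambda}f_n(2^nx,2^{sn}y)$ have a common compact support and derivatives bounded independently of $n$. Integration by parts gives, for every $M$,
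\begin{equation}\label{dyadic}
|\tilde f_n(\bk)|\leq C_M\,2^{n(\lambda+1+s)}\,[1+2^nR_s(\bk)]^{-M}.
\end{equation}
Choosing $M>\lambda+1+s$ and summing over $n$, we obtain
\begin{equation}\label{decay}
|\tilde f(\bk)|\leq {\rm const}\times R_s(\bk)^{-\lambda-1-s},\qquad \bk\neq0,
\end{equation}
with a constant controlled by finitely many $C_{jl}$.

Now let a family $f_\epsilon$ obey (\ref{order}) with common constants and converge pointwise. The transform of each dyadic piece converges uniformly, by dominated convergence, and (\ref{dyadic}) controls the sum. Hence $\tilde f_\epsilon$ converges to the transform of the limit, uniformly on $|\bk|\geq1$.

\section{Kinetic energy spectra of deformed vortices}

Throughout this section the zeros $\br_1,\dots,\br_N$ of $\psi$ are simple.

\subsection{Incompressible spectrum of an arbitrary wavefunction}

Away from the zeros $\omega=\nabla|\psi|\times\nabla\Theta$, which is
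\begin{equation}\label{omega}
\omega=D/|\psi| .
\end{equation}
This is integrable near a simple zero. Since $|\bu|\leq|\nabla\psi|$, the circulation of $\bu$ around a shrinking circle tends to zero, and there are no additional delta functions.

We now use $w=\psi(\br)$ as the integration variable, a device familiar from the theory of Jacobians~\cite{ABO}. The area formula~\cite{EG} states that $\int d^2\br\,|D|f=\int d^2w\sum_{\psi(\br)=w}f(\br)$ whenever $Df$ is integrable. Let $\br_p(w)$ be the solutions of $\psi(\br)=w$, and let $\kappa_p(w)$ be the sign of $D$ there. These are the positions and charges of the vortices of the displaced field $\psi-w$. Taking $f=e^{-i\bk\cdot\br}\,{\rm sgn}(D)/|\psi|$ gives
\begin{equation}\label{level}
\tilde\omega(\bk)=\int d\nu(w)\sum_p\kappa_p(w)\,e^{-i\bk\cdot\br_p(w)},\qquad d\nu(w)\equiv\frac{d^2w}{2\pi|w|}.
\end{equation}
The integral converges absolutely, so we may square it and average over $\phi$:
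\begin{equation}\label{exact}
E_i(k)=\frac{\eta}{k}\iint d\nu(w)\,d\nu(w')\sum_{p,p'}\kappa_p(w)\kappa_{p'}(w')\,J_0\big(k|\br_p(w)-\br_{p'}(w')|\big).
\end{equation}
This is the exact counterpart of (\ref{BA}), valid for all $k>0$. The approximation (\ref{BA}) results if each $\br_p(w)$ is assumed to move uniformly around a circle of radius $\xi\chi^{-1}(|w|/\sqrt{n_0})$ about $\br_p$ as the phase of $w$ advances.

\subsection{Spectra of a single core}

Place a zero at the origin. By the singular value decomposition, a rotation of axes and a constant phase factor bring the wavefunction to the form
\begin{equation}\label{core}
\psi=ax+i\kappa by+O(r^2),\qquad a,b>0 .
\end{equation}
The principal slopes $a$ and $b$ satisfy $ab=|D|$ and $|a^2-b^2|=|\nabla\psi\cdot\nabla\psi|$ at the zero. We call the core \emph{circular} if $a=b$.

The function $\psi/r$ is smooth and nonzero in the polar variables $(r,\theta)$, up to and including $r=0$. Hence $\bu$, $\bu^q$ and $r\omega$ are smooth in $(r,\theta)$. With $L=(a^2x^2+b^2y^2)^{1/2}$, the leading terms are
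\begin{equation}\label{lead}
\bu_0=\kappa ab\,\frac{(-y,x)}{L},\qquad \bu^q_0=\frac{(a^2x,b^2y)}{L},\qquad \omega_0=\frac{\kappa ab}{L}.
\end{equation}
Let $W$ be a smooth window of small support, equal to one near the zero. Then $W\bu-\bu_0$ and $W\bu^q-\bu_0^q$ have $1$-order $1$, while $W\omega-\omega_0$ has $1$-order $0$. By (\ref{decay}), using (\ref{lead}) causes errors $O(k^{-3})$ in $\tilde\bu$ and $\tilde\bu^q$, and $O(k^{-2})$ in $\tilde\omega$.

The transform of $1/r$ is $1/k$. Rescaling the axes shows that the transform of $1/L$ is $1/(k\Delta)$, where
\begin{equation}
\Delta(\phi)=(b^2\cos^2\phi+a^2\sin^2\phi)^{1/2}.
\end{equation}
Applying $i\nabla_\bk$, the transform of $(x,y)/L$ is $-i(b^2k_x,a^2k_y)/(k\Delta)^3$. Therefore
\begin{equation}\label{coreFT}
\tilde\omega_0=\frac{A^i}{k},\qquad \be\cdot\tilde\bu_0=\frac{iA^c}{k^2},\qquad \tilde\bu_0^q=-\frac{iA^q}{k^2}\,\be,
\end{equation}
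with real, $\pi$-periodic form factors
\begin{equation}\label{A}
A^i=\frac{\kappa ab}{\Delta},\qquad
A^c=\frac{\kappa ab(a^2-b^2)\sin\phi\cos\phi}{\Delta^3},\qquad
A^q=\frac{a^2b^2}{\Delta^3}.
\end{equation}
To average their squares we start from $\av{\Delta^{-2}}_\phi=1/(ab)$. Acting on this identity with $\partial_{a^2}\partial_{b^2}$ and with $(\partial_{a^2}+\partial_{b^2})^2$ gives
\begin{equation}\label{angular}
\av{\frac{\sin^2\phi\cos^2\phi}{\Delta^6}}_\phi=\frac{1}{8a^3b^3},\qquad
\av{\frac1{\Delta^{6}}}_\phi=\frac{3a^4+2a^2b^2+3b^4}{8a^5b^5}.
\end{equation}

\subsection{Ultraviolet spectra of $N$-vortex states}

Let core $p$ have slopes $a_p,b_p$ and form factors $A_p^\alpha$, where $\alpha=i,c,q$ and the angle in (\ref{A}) is measured from the principal axis of that core. Adding the contributions (\ref{coreFT}) gives
\begin{equation}
k^3E_\alpha(k)=\eta\,\Big\langle\Big|\sum_pA_p^\alpha(\phi)e^{-i\bk\cdot\br_p}\Big|^2\Big\rangle_\phi+O(k^{-1}).
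\end{equation}
Consider a cross term, with $G=A_p^\alpha A_{p'}^\alpha$, and let $\phi_{pp'}$ be the direction of $\br_p-\br_{p'}$. Since $G$ is smooth and $\pi$-periodic, $G(\phi)-G(\phi_{pp'})$ equals $\sin(\phi-\phi_{pp'})$ times a smooth periodic function. One integration by parts shows that this difference contributes $O(k^{-1})$. The constant $G(\phi_{pp'})$ multiplies a Bessel function, and so
\begin{equation}\label{main}
E_\alpha(k)=\frac{1}{k^3}\Big[\zeta_\alpha+\eta\sum_{p\neq p'}A_p^\alpha(\phi_{pp'})A_{p'}^\alpha(\phi_{pp'})J_0(kr_{pp'})\Big]+O(k^{-4}).
\end{equation}
The Bessel functions decay as $k^{-1/2}$, so $\zeta_\alpha=\lim_{k\to\infty}k^3E_\alpha(k)$. The diagonal terms follow from (\ref{A}) and (\ref{angular}):
\begin{equation}\label{zeta}
\zeta_i=\eta\sum_pa_pb_p,\qquad
\zeta_c=\eta\sum_p\frac{(a_p^2-b_p^2)^2}{8a_pb_p},\qquad
\zeta_q=\eta\sum_p\frac{3a_p^4+2a_p^2b_p^2+3b_p^4}{8a_pb_p}.
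\end{equation}
Because $3a^4+2a^2b^2+3b^4=8a^2b^2+3(a^2-b^2)^2$, the amplitudes obey
\begin{equation}\label{sumrule}
\zeta_q=\zeta_i+3\zeta_c .
\end{equation}
Equations (\ref{main})--(\ref{sumrule}) are our main result. The constant in the error term depends on the state, but the limits and the sum rule involve no approximation. We note three consequences.

First, the onstrophy is $\zeta_i=\eta\sum_p|D(\br_p)|$. It reduces to (\ref{BAuv}) when every core has the equilibrium slopes $a_p=b_p=\Lambda\sqrt{n_0}/\xi$, but in general it depends on the configuration. Even a product of $N$ isolated-vortex profiles has
\begin{equation}
\zeta_i=\zeta_1\sum_p\prod_{p'\neq p}\chi^2(r_{pp'}/\xi).
\end{equation}
The ultraviolet spectrum thus counts vortices only to the extent that their cores remain undisturbed.

Second, the compressible spectrum has a $k^{-3}$ tail unless every core is circular. A smooth state without zeros has no power-law tail at all, so this part of $E_c$ belongs to the vortices. It should not be read as a cascade of short-wavelength sound.

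Third, the sum rule contains no parameters. It can be used to test whether a simulation or measurement resolves the cores, without locating any vortex.

\section{Vortex dipole annihilation}

The amplitudes $\zeta_c$ and $\zeta_q$ diverge when one slope of a core tends to zero. This happens at every generic creation or annihilation of a dipole, and we now find the spectra that replace (\ref{main}) there.

\subsection{Wavefunction near the event}

Let $\psi(\br,t)$ be smooth, with a zero at $\br=0$, $t=0$ where the Jacobian matrix has rank one. We choose the phase and axes so that $\nabla\psi=(0,a)$ there, with $a>0$. Then
\begin{equation}\label{fold}
\psi=ay+(c+ib)x^2+(\gamma_1+i\gamma_2)t+O(|x|^3+|xy|+y^2+|t|r+t^2),
\end{equation}
with real coefficients; in this section $b$ denotes a curvature. The event is generic when $b\neq0$ and $\gamma_2\neq0$, and is then the fold singularity~\cite{AI}. Replacing $\psi(\br)$ by $-\psi(-\br)$ if necessary, we take $b>0$. For the GPE, $\gamma_2=(\hbar/2m){\rm Re}\,\nabla^2\psi$ at the event.

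When $\gamma_2t<0$ there are two vortices, with the familiar square-root separation $d\simeq(-4\gamma_2t/b)^{1/2}$~\cite{NW}. When $\gamma_2t>0$ there are none. We assume that any other zeros are simple, and that our far-field conditions hold uniformly for small $t$.

\subsection{Scaling limit}

We let $k\to\infty$ at a fixed value of
\begin{equation}
\tau\equiv-\gamma_2kt/a .
\end{equation}
The case $\tau=0$ is the spectrum at the instant of annihilation. Measuring lengths in any fixed unit, put $\epsilon=k^{-1/2}$, $x=\epsilon X$, $y=\epsilon^2Y$ and $\psi=\epsilon^2\Psi_\epsilon$. On bounded sets, $\Psi_\epsilon$ converges with all its derivatives to
\begin{equation}
\Psi_0=a[Y-Y_0(X)]+ih(X),\qquad h=bX^2-a\tau,\qquad Y_0=\frac{\gamma_1\tau}{\gamma_2}-\frac{cX^2}{a}.
\end{equation}
Since $\partial_x\psi=\epsilon\partial_X\Psi_\epsilon$ and $\partial_y\psi=\partial_Y\Psi_\epsilon$, Eqs.~(\ref{fields}) and (\ref{omega}) give the pointwise limits
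\begin{equation}\label{limits}
\epsilon\omega\to-\frac{ah'}{|\Psi_0|},\qquad
u_y\to-\frac{ah}{|\Psi_0|},\qquad
u^q_y\to\frac{a^2(Y-Y_0)}{|\Psi_0|},\qquad
u_x,\,u_x^q\to0 .
\end{equation}
Let $F_\epsilon(X,Y)$ be any of these five fields, multiplied by a fixed window supported in $R_2(x,y)\leq\delta$. To pass to the limit in the spectrum we need bounds that are uniform in $\epsilon$.

At $t=0$ the remainder in (\ref{fold}) is $O(R_2^3)$, while $|ay+(c+ib)x^2|\geq{\rm const}\times R_2^2$. For small $\delta$ it follows that, within the window, $\psi(\br,0)$ obeys (\ref{order}) with $s=\lambda=2$ and $|\psi(\br,0)|\geq{\rm const}\times R_2^2$. Rescaling preserves both bounds. The time dependence adds to $\Psi_\epsilon$ a term whose derivatives $\partial_X^j\partial_Y^l$ are $O(|\tau|\epsilon^{j+2l})$, and $\epsilon R_2(X,Y)\leq\delta$ in the window. Both bounds therefore hold for $\Psi_\epsilon$ wherever $R_2(X,Y)\geq R_*$, with $R_*$ a sufficiently large multiple of $|\tau|^{1/2}$. In that region $\epsilon\omega$ has $2$-order $-1$ and the other four fields have $2$-order $0$, uniformly in $\epsilon$.

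For $\tau=0$ this covers the whole plane. For $\tau\neq0$, the limit $\Psi_0$ has either no zeros or two simple zeros in the remaining bounded region, and the zeros of $\Psi_\epsilon$ converge to them. We split off a window centered on each such zero. These pieces have $1$-order $-1$ or $0$ about their centers, and the rest has $2$-order $-1$ or $0$, again uniformly.

Section~\ref{sec:lemma} now applies to every piece. For $|\mathbf K|\geq1$ it gives
\begin{equation}\label{dom}
|\tilde F_\epsilon(\mathbf K)|\leq{\rm const}/|\mathbf K|,\qquad \tilde F_\epsilon\to\tilde F_0\ \text{uniformly}.
\end{equation}

The transform in the original variables is $\epsilon^3\tilde F_\epsilon(\mathbf K)$, evaluated at $\mathbf K=(\epsilon^{-1}\cos\phi,\sin\phi)$. On the upper half of the circle write $\phi=\pi/2-\epsilon\sigma$. Then $\mathbf K\to(\sigma,1)$ and $|\mathbf K|\geq\max(1,2|\sigma|/\pi)$, so (\ref{dom}) permits dominated convergence in $\sigma$. The lower half contributes equally because the fields are real. With Parseval's theorem in $X$, we find
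\begin{equation}\label{shell}
\frac1\epsilon\av{|\tilde F_\epsilon|^2}_\phi\to\frac1\pi\int d\sigma\,|\tilde F_0(\sigma,1)|^2
=\frac{1}{2\pi^2}\int dX\left|\int dY\,e^{-iY}F_0(X,Y)\right|^2 .
\end{equation}
The same argument shows that only $u_y$ survives in $\be\cdot\tilde\bu$.

\subsection{Spectra at annihilation}

The $Y$ integrals are the distributional Fourier transforms
\begin{equation}
\int\frac{e^{-iY}dY}{\sqrt{Y^2+z^2}}=2K_0(z),\qquad
\int\frac{Ye^{-iY}dY}{\sqrt{Y^2+z^2}}=-2izK_1(z),
\end{equation}
with $z=|h|/a$. The shift $Y_0$ contributes only a phase, so $c$ and $\gamma_1$ drop out of (\ref{shell}). For the three nonzero fields in (\ref{limits}), the inner integral has modulus $2|h'|K_0(z)$, $2|h|K_0(z)$ and $2|h|K_1(z)$, respectively. Substituting $X=Z\sqrt{a/b}$ and using (\ref{spectra}), we arrive at
\begin{equation}\label{foldE}
k^{7/2}E_i\to\frac{8\eta}{\pi^2}\,a^{3/2}b^{1/2}S_i(\tau),\qquad
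k^{5/2}E_{c,q}\to\frac{2\eta}{\pi^2}\,a^{5/2}b^{-1/2}S_{c,q}(\tau).
\end{equation}
The universal cross-over functions are, with $z=|Z^2-\tau|$,
\begin{equation}\label{S}
S_i=\int_{-\infty}^\infty dZ\,Z^2K_0^2(z),\qquad
S_c=\int_{-\infty}^\infty dZ\,z^2K_0^2(z),\qquad
S_q=\int_{-\infty}^\infty dZ\,z^2K_1^2(z).
\end{equation}

Any other vortices change $\sqrt{E_\alpha}$ by $O(k^{-3/2})$, by the triangle inequality. The $k^{-5/2}$ laws therefore hold for the \emph{total} spectra of a many-vortex state. The $k^{-7/2}$ law describes the windowed vorticity of the dipole, and gives the total $E_i$ when no other vortex is present.

At $\tau=0$ we use the tabulated integral~\cite{GR}
\begin{equation}\label{KK}
\int_0^\infty dz\,z^{\lambda-1}K_j^2(z)=\frac{2^{\lambda-3}}{\Gamma(\lambda)}\,\Gamma(\lambda/2+j)\,\Gamma(\lambda/2)^2\,\Gamma(\lambda/2-j),\qquad \lambda>2j\geq0,
\end{equation}
to obtain
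\begin{equation}
S_i(0)=\frac{\Gamma(3/4)^4}{\sqrt{2\pi}},\qquad S_c(0)=\frac{4\,\Gamma(5/4)^4}{3\sqrt{2\pi}},\qquad S_q(0)=5S_c(0).
\end{equation}
At the instant of any generic annihilation, $E_q/E_c$ thus tends to exactly $5$.

The opposite limit provides a check. For $\tau\to+\infty$ the integrals (\ref{S}) concentrate at $Z=\pm\sqrt\tau$, and (\ref{KK}) gives $S_i\simeq\pi^2\sqrt\tau/2$, $S_c\simeq\pi^2/(16\sqrt\tau)$ and $S_q\simeq3S_c$. With $\tau\simeq kbd^2/4a$, Eq.~(\ref{foldE}) then turns into $k^{-3}$ laws with
\begin{equation}
\zeta_i\simeq2\eta abd,\qquad \zeta_c\simeq\frac{\eta a^3}{4bd},\qquad \zeta_q\simeq3\zeta_c .
\end{equation}
These are the small-$d$ values of (\ref{zeta}) for the two zeros of (\ref{fold}), whose slopes are asymptotically $a$ and $bd$. The onstrophy of a dipole therefore vanishes continuously, as $|t|^{1/2}$, whereas (\ref{BAuv}) would have it drop abruptly by $2\zeta_1$.

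\section{Random-phase states}\label{sec:random}

We next consider a disordered state in which the cores overlap strongly. Let the real and imaginary parts of $\psi$ be independent, homogeneous, isotropic Gaussian fields with zero mean and covariance $nC(r)/2$. Here $n$ is the mean density, $C(0)=1$, and $C$ is smooth and decays rapidly with all its derivatives. It follows that $|C|<1$ for $r>0$. This ensemble describes a superposition of many plane waves with random phases. It is preserved by free evolution, and is the usual zeroth-order description of weak wave turbulence without a condensate. In this section the spectra are ensemble averages per unit area.

\subsection{Velocity correlations}

Set $n=1$ temporarily and regard $\psi$ as a real two-vector. Let $\mathbf m=\psi/|\psi|$, and let $\mathbf t$ be $\mathbf m$ rotated by $\pi/2$, so that $u_j=\mathbf t\cdot\partial_j\psi$. Derivatives with respect to the components of $\psi$, labeled by Greek indices, are
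\begin{equation}\label{mt}
\partial_\nu m_\mu=t_\mu t_\nu/|\psi|,\qquad \partial_\nu t_\mu=-m_\mu t_\nu/|\psi| .
\end{equation}
Take two points $1$ and $2$ separated by $\br\neq0$, with phase difference $\vartheta$. Their joint probability density is bounded, so the singularities in (\ref{mt}) are integrable.

We use two known moments of the bivariate Rayleigh distribution~\cite{Middleton},
\begin{equation}\label{moments}
Q\equiv\av{|\psi_1\psi_2|}=\mathsf E-\tfrac12(1-C^2)\mathsf K,\qquad \av{|\psi_1\psi_2|^{-1}}=2\mathsf K,
\end{equation}
where $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of modulus $C$. Defining
\begin{equation}
H\equiv\mathsf E-(1-C^2)\mathsf K,
\end{equation}
the standard derivatives of these integrals give $dQ/dC=H/2C$ and $dH/dC=C\mathsf K$.

Price's theorem~\cite{Price} states here that $\partial_C\av{f_1(\psi_1)f_2(\psi_2)}=\frac12\av{\partial_\mu f_1\,\partial_\mu f_2}$. Applied to $|\psi_1\psi_2|$, it gives $\av{\cos\vartheta}=H/C$. Applied to $\cos\vartheta=\mathbf m_1\cdot\mathbf m_2$, it gives $\av{\cos^2\vartheta/|\psi_1\psi_2|}=2\mathsf K-2H/C^2$. Subtracting this from the second moment in (\ref{moments}) leaves
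\begin{equation}\label{sin2}
\av{\frac{\sin^2\vartheta}{|\psi_1\psi_2|}}=\frac{2H}{C^2}.
\end{equation}

The gradient of $\psi$ is uncorrelated with $\psi$ at the same point. For each component, the other covariances are $\av{\psi_2\,\partial_j\psi_1}=-\partial_jC/2$, $\av{\psi_1\,\partial_l\psi_2}=\partial_lC/2$ and $\av{\partial_j\psi_1\,\partial_l\psi_2}=-\partial_j\partial_lC/2$. Gaussian integration by parts in the two gradients therefore yields
\begin{equation}
\av{u_j(0)u_l(\br)}=-\tfrac12\,\partial_j\partial_lC\,\av{\mathbf t_1\cdot\mathbf t_2}-\tfrac14\,\partial_jC\,\partial_lC\,\av{\partial_\nu t_{1\mu}\,\partial_\mu t_{2\nu}} .
\end{equation}
The first average is $\av{\cos\vartheta}$. By (\ref{mt}), the second is minus the average (\ref{sin2}). Restoring $n$, we obtain
\begin{equation}\label{uu}
\av{u_j(0)u_l(\br)}=\frac{nH}{2C^2}\left(\partial_jC\,\partial_lC-C\,\partial_j\partial_lC\right).
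\end{equation}
The factor $H/C^2$ is regular at $C=0$, where it equals $\pi/4$.

The longitudinal and transverse parts of (\ref{uu}) are $B_L=nH(C'^2-CC'')/2C^2$ and $B_T=-nHC'/(2Cr)$. Projecting the Fourier transform perpendicular and parallel to $\bk$, and using $\av{|\psi_1\psi_2|}=nQ$ for the quantum pressure, we find for all $k>0$
\begin{align}
E_{i,c}(k)&=\frac{\eta k}{4\pi}\int_0^\infty r\,dr\,\big[(B_L+B_T)J_0(kr)\pm(B_L-B_T)J_2(kr)\big],\label{Eic}\\
E_q(k)&=\frac{\eta nk^3}{2\pi}\int_0^\infty r\,dr\,\left(Q-\frac\pi4\right)J_0(kr),\label{Eq}
\end{align}
with the upper sign for $E_i$. The condition $B_L=B_T$ reads $(\ln C)''=(\ln C)'/r$. Thus $E_i(k)=E_c(k)$ at every wavenumber if and only if $C$, and hence the momentum distribution, is a Gaussian function.

\subsection{Ultraviolet behavior}

Write $C=1-\beta r^2/2+O(r^4)$ and $z=1-C^2$. Near $z=0$, both $H$ and $Q$ are an analytic function of $z$ plus $\ln z$ times another. The expansions of $\mathsf K$ and $\mathsf E$ give the leading logarithmic terms $(z/4)\ln z$ for $H$ and $-(z^2/32)\ln z$ for $Q$. The leading singularity of (\ref{uu}) is therefore $(n\beta^2/4)\,\delta_{jl}\,r^2\ln r$, and that of $Q$ is $-(\beta^2/16)\,r^4\ln r$.

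Apart from smooth, rapidly decaying terms, the remainders have $1$-order $3$ and $5$, respectively, so (\ref{decay}) controls them. The transforms of $r^2\ln r$ and $r^4\ln r$ are $4/k^4$ and $-64/k^6$. Hence $E_\alpha=\zeta_\alpha k^{-3}+O(k^{-4})$, with
\begin{equation}\label{114}
\zeta_i=\zeta_c=\frac{\zeta_q}{4}=\frac{\eta n\beta^2}{2\pi}=2\pi\eta\,n\,n_v^2,
\end{equation}
where $n_v=\beta/2\pi$ is the vortex density~\cite{BD}. The compressible tail is as large as the incompressible one for every admissible $C$. The onstrophy is quadratic in the vortex density and does not involve $\xi$, in contrast with (\ref{BAuv}).

This calculation did not use (\ref{zeta}), so it provides an independent test of our main result. The ratio $1:1:4$ satisfies the sum rule. Moreover, by the Kac-Rice formula~\cite{BD}, a sum of $f(\nabla\psi)$ over the zeros has mean $\av{|D|f}/\pi n$ per unit area. Wick's theorem gives $\av{D^2}=n^2\beta^2/2$ and $\av{|\nabla\psi\cdot\nabla\psi|^2}=4n^2\beta^2$. The average of (\ref{zeta}) is then exactly (\ref{114}).

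\section{Kolmogorov spectrum}

We finally consider a Kolmogorov range, written as
\begin{equation}\label{kolm}
E_i(k)=\mathcal A\,\eta n_0N\,k^{-5/3}.
\end{equation}
Continuity with (\ref{BAuv}) at $k\xi=1$, as postulated in Ref.~\cite{BA}, requires $\mathcal A=\Lambda^2\xi^{-2/3}\approx0.680\,\xi^{-2/3}$. On physical and numerical grounds, classical scaling is instead expected to end at the intervortex distance~\cite{KB,MK}. We turn this expectation into an inequality, using the disk-overlap identity from the theory of number fluctuations~\cite{TS}.

For a length $\ell$ define
\begin{equation}
\|f\|^2=\int_0^\infty\frac{dk}{k}\,2J_1^2(k\ell/2)\av{|f(\bk)|^2}_\phi .
\end{equation}
By Parseval's theorem, $\int_0^\infty 2J_1^2(k\ell/2)J_0(kr)\,dk/k$ is the fractional overlap of two disks of diameter $\ell$ whose centers are a distance $r$ apart. It lies between $0$ and $1$, and vanishes for $r\geq\ell$. For any positions and signs we therefore have
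\begin{equation}\label{pairs}
\Big\|\sum_p\kappa_pe^{-i\bk\cdot\br_p}\Big\|^2\leq M_\ell,
\end{equation}
where $M_\ell$ counts the ordered pairs closer than $\ell$, including $p=p'$. Applying Minkowski's inequality to (\ref{level}) gives a bound for an arbitrary wavefunction,
\begin{equation}\label{boundexact}
2\int_0^\infty dk\,J_1^2(k\ell/2)E_i(k)\leq\eta\left[\int d\nu(w)\sqrt{M_\ell(w)}\right]^2,
\end{equation}
in which $M_\ell(w)$ refers to the points $\br_p(w)$.

The bound is simplest for the factorized spectrum (\ref{BA}), the setting of the continuity postulate. Let all separations be at least $\ell$, so that $M_\ell=N$. The core integral in (\ref{BA}) has modulus at most one, because $\chi$ increases from $0$ to $1$. Equation (\ref{pairs}) then gives
\begin{equation}\label{bound}
2\int_0^\infty dk\,J_1^2(k\ell/2)E_i(k)\leq\eta n_0N .
\end{equation}

Suppose that $E_i$ is at least as large as (\ref{kolm}) over the two decades below $k=2\pi/\ell$. Then (\ref{bound}) requires $\mathcal A(\ell/2)^{2/3}I\leq1$, where $I=2\int_{\pi/100}^{\pi}J_1^2(z)z^{-5/3}dz$. Over the whole half line this integral is~\cite{GR}
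\begin{equation}
\frac{\Gamma(5/3)\Gamma(2/3)}{2^{2/3}\,\Gamma(4/3)^2\,\Gamma(7/3)}>0.811 .
\end{equation}
Since $|J_1(z)|\leq z/2$, the part below $\pi/100$ is less than $0.004$. Since $2J_1^2/z=-(J_0^2+J_1^2)'$, the part above $\pi$ is at most $\pi^{-2/3}[J_0^2(\pi)+J_1^2(\pi)]<0.081$. Hence $I>0.726$, and
\begin{equation}\label{Abound}
\mathcal A<2.19\,\ell^{-2/3}.
\end{equation}
This holds for every $N$, every choice of signs and every degree of clustering. As (\ref{bound}) is linear in $E_i$, it also holds for ensemble averages.

At $\ell=2\pi\xi$, the smallest separation for which (\ref{BA}) was proposed, we get $\mathcal A<0.65\,\xi^{-2/3}$. This is already below the continuity value, and the discrepancy grows as $(\ell/\xi)^{2/3}$. A wide Kolmogorov range that joins (\ref{BAuv}) at $k\xi=1$ thus requires vortices closer than the factorized theory allows. There is no conflict with the numerical data of Ref.~\cite{BA}, where no such minimum separation was imposed and the dynamical spectra were compared with a reduced, clustered vortex number.

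\section{Conclusions}

We have obtained the kinetic energy spectra of 2D quantum vortices without assuming that their cores are rigid, circular or well separated. Our findings are as follows.
\begin{enumerate}
\item The incompressible spectrum of a smooth wavefunction is given at all $k$ by Eq.~(\ref{exact}), in terms of the vortices of the displaced fields $\psi-w$.
\item For simple zeros, the $k^{-3}$ amplitudes of all three spectra are fixed by the two principal slopes of each core [Eq.~(\ref{zeta})], and satisfy $\zeta_q=\zeta_i+3\zeta_c$.
\item An annihilating dipole has spectra $E_i\propto k^{-7/2}$ and $E_q\simeq5E_c\propto k^{-5/2}$, with the cross-over functions (\ref{S}).
\item Gaussian random-phase states have the spectra (\ref{Eic}) and (\ref{Eq}), whose tails are in the ratio $1:1:4$.
\item Within the factorized theory, the amplitude of a wide Kolmogorov range is limited by the minimum vortex separation [Eq.~(\ref{Abound})].
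\end{enumerate}

These results are kinematic. They do not determine an energy flux, and so do not fix the Kolmogorov constant of a cascade. The ultraviolet laws are asymptotic, and observing them requires resolution finer than the core size. Future work could examine the statistics of the core slopes in forced GPE turbulence, where $\zeta_c/\zeta_i$ measures core deformation: it is zero for circular cores and one for a random-phase state. It would also be useful to extend the analysis to vortex lines and their reconnections in three dimensions.

\end{document}
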